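\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\SL{\mathsf{SL}}
\def\Sp{\mathsf{Sp}}
\def\SO{\mathsf{SO}}
\def\Or{\mathsf{O}}
\def\Spin{\mathsf{Spin}}
\def\fg{\mathfrak{g}}
\def\fq{\mathfrak{q}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\bC{\mathbb{C}}
\def\bG{\mathbb{G}}
\def\bH{\mathbb{H}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Central torsors and Higgs bundles]{On the action of central torsors on the middle cohomology of moduli of Higgs bundles}
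\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected complex group with centre $Z$, and let $C$ be a curve of genus at least $2$. For every $d\in Z$ we determine which characters of $H^1(C,Z)$ occur in the middle-dimensional cohomology of the moduli space of $G$-Higgs bundles twisted by $d$. They are the characters that are trivial on $H^1(C,\langle d\rangle)$, except for one twist of $\Spin_n$ with $n\geq 9$ odd or $n\geq 16$ even, where all characters occur.

In particular, the triviality theorem of Garc\'ia-Prada, Heinloth and Schmitt for $\SL_n$ and coprime degree holds for every simple group twisted by a generator of its centre, except for $\Spin_9,\Spin_{11},\Spin_{13},\dots$, where it is false.
\end{abstract}
\maketitle

In this article we study the action of the finite group $\Gamma=H^1(C,Z)$ on the cohomology of the moduli space $M=M_G^d$ of semistable twisted $G$-Higgs bundles on a curve $C$. Here $G$ is simple and simply connected, $Z$ is its centre and $d\in Z$ is the twist. The space $M$ has complex dimension $2N$, where $N=(g-1)\dim G$, and it has no cohomology above degree $2N$. Answering a question of Hausel, Garc\'ia-Prada, Heinloth and Schmitt \cite[Theorem 1]{GHS} proved that $\Gamma$ acts trivially on $H^{2N}(M)$ if $G=\SL_n$ and the degree is coprime to $n$, that is, if $d$ generates $Z$. We remove the assumptions on both $G$ and $d$.

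To describe the results, put $\Gamma_d:=H^1(C,\langle d\rangle)\subset\Gamma$ and let $v$ generate the kernel of $\Spin_n\to\SO_n$. We call $(G,d)$ \emph{exceptional} if
$$(G,d)=(\Spin_n,v)\qquad\text{with $n\geq 9$ odd or $n\geq 16$ even.}$$
We show (Theorem \ref{main} in \S\ref{application}) that for a non-exceptional pair the characters occurring in $H^{2N}(M,\bC)$ are exactly those of $\Gamma/\Gamma_d$. For an exceptional pair every character of $\Gamma$ occurs. In the first exceptional cases, $\Spin_9$ and $\Spin_{16}$, each character that is non-trivial on $\Gamma_v$ has multiplicity exactly $2^{2g-1}(2^{2g-2}-1)$.

Thus, if $Z\neq1$, the action is trivial precisely when $d$ generates $Z$ and $G$ is one of
$$\SL_n,\quad \Sp_{2n},\quad \Spin_7,\quad \Spin_{4r+2},\quad E_6,\quad E_7 .$$
The same statements hold for intersection cohomology (Proposition \ref{ih}). They do not extend to the next lower degree: for $d\neq 1$ every character occurs in $H^{2N-1}(M,\bC)$ (Theorem \ref{below}). We work over $\bC$, whereas \cite{GHS} allows any characteristic prime to $n$, and we do not compute the multiplicities of the characters in general.

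For $\SL_n$ much more is known today. In coprime degree the conjecture of Hausel and Thaddeus \cite{HT}, proved by Groechenig, Wyss and Ziegler \cite{GWZ} and by Maulik and Shen \cite{MS1}, describes all isotypic components; see also \cite{HP} for low degrees. Arbitrary degrees are treated in \cite{MS2} for Higgs fields with values in a line bundle of degree $>2g-2$. The components of the nilpotent cone in type $A$ were listed by Bozec \cite{Bozec}, building on \cite{BGGH}, and our theorem for $\SL_n$ could also be extracted from his list and the divisibility argument of \cite{GHS}. Counting semistable components is the subject of a recent paper of Seroux \cite{Seroux}. For $d=1$ and any $G$, the Hitchin sections \cite{Hitchin} are permuted freely by $\Gamma$. The new content of our theorem therefore lies in the groups outside type $A$ with $d\neq1$, for which we know of no earlier result.

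The proof starts, as in \cite{GHS}, from the fact that $H^{2N}(M)$ has a basis indexed by components of the nilpotent cone. Following Beilinson and Drinfeld \cite[\S 2.10]{BD}, we describe these components by sections of prehomogeneous vector spaces. For $\SL_n$ one is led to chains of vector bundles, and a greatest common divisor decides the question. For other groups the centralizers of nilpotent elements are disconnected, so a section also defines a branched covering of $C$, and we argue topologically. We collect the degenerate points of the section in a disc, which then carries the whole twist $d$, and drag this disc around a loop $\gamma$. If the monodromy of the covering lifts to a commutative subgroup of $G$, the resulting family closes up and shows that $d\otimes\gamma$ preserves the component. Such a lift exists in most cases. Three nilpotent orbits in $E_6$ and $E_7$ need other loops. For spin groups the obstruction comes from three Jordan blocks of distinct odd sizes, and this explains the bounds $9=1+3+5$ and $16=1+3+5+7$.

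The article is organized as follows. Section \ref{recollection} recalls the description of the nilpotent cone. Section \ref{loops} constructs the loops, and Section \ref{stabilizers} applies them to each type of group. The two theorems are proved in Section \ref{application}. An appendix compares cohomology and intersection cohomology in the middle degree.

\medskip
\noindent{\bf Notations:}
We fix a smooth projective connected complex curve $C$ of genus $g\geq 2$ and a square root $\Omega^{1/2}$ of its canonical bundle $\Omega$. We write $\bar G=G/Z$, identify $\pi_1(\bar G)$ with $Z$, and denote by $\bar H$ the image in $\bar G$ of a subgroup $H\subset G$. If $F$ is a principal bundle and $V$ a representation, $V(F)$ is the associated vector bundle. Poincar\'e duality identifies $\Gamma$ with $Z\otimes H_1(C,\bZ)$, so that $\Gamma_d$ consists of the classes $d\otimes\gamma$.

\section{Recollection on Higgs bundles and the nilpotent cone}\label{recollection}

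\subsection{Twisted Higgs bundles}
The obstruction to lifting a $\bar G$-bundle on a manifold $Y$ to $G$ is a class in $H^2(Y,Z)$. For $Y=C$ it is an element of $Z$, which we call the degree. Fix a $Z$-gerbe on $C$ of class $d$. A \emph{twisted $G$-Higgs bundle} is a $\bar G$-bundle $E$ together with a section $\theta$ of $\fg(E)\otimes\Omega$ and an isomorphism between the gerbe of liftings of $E$ and the fixed gerbe. For $\SL_n$ this amounts to a trace-free Higgs bundle with fixed determinant. It is (semi)stable if $\deg\fq(E_Q)\,(\leq)\,0$ for all reductions $E_Q$ to proper parabolic subgroups such that $\theta$ lies in $\fq(E_Q)\otimes\Omega$.

We use the following known facts \cite{Faltings,Simpson,Ginzburg,BD}. The coarse moduli space $M$ of semistable objects has pure dimension $2N$. The Hitchin map is proper and $\bG_m$-equivariant, with positive weights on the base. Hence its zero fibre $M_0$ is projective and has the same cohomology as $M$. The stack $\cN$ of all nilpotent $\bar G$-Higgs bundles of degree $d$ has pure dimension $N$.

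Let $\tilde\cN$ be the stack of nilpotent twisted $G$-Higgs bundles. Up to a $Z$-gerbe, $\tilde\cN\to\cN$ is a $\Gamma$-torsor. A loop of $\bar G$-bundles on $C$ is a bundle on $C\times S^1$, and its obstruction class lies in
$$H^2(C\times S^1,Z)=H^2(C,Z)\oplus H^1(C,Z).$$
The second component is the monodromy of the torsor along the loop. We call it the \emph{class} of the loop.

\subsection{Components of the nilpotent cone}
Complete a nilpotent $e\in\fg$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ and let $\fg=\bigoplus\fg_j$ be the grading defined by $h$. Let $L\subset P$ be the connected subgroups of $G$ with Lie algebras $\fg_0\subset\fg_{\geq0}$, and put $V:=\fg_2$. The group $P$ depends only on $e$. The group $L$ has finitely many orbits on $V$, the orbit $V^\circ$ of $e$ is open, and $P\cdot e=V^\circ+\fg_{\geq3}$. The stabilizer of $e$ in $L$ is the centralizer $R$ of the triple, a reductive group (see \cite{Carter,CM}). We put $A:=\pi_0(\bar R)$.

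Let $\cQ_e$ be the stack of pairs $(F,s)$, where $F$ is an $\bar L$-bundle of degree $d$ and $s$ is a section of $V(F)$ which generically lies in $V^\circ$. The cocharacter $h$ is central in $L$. Twisting $F$ by $h(\Omega^{-1/2})$ turns $s$ into a nilpotent Higgs field and does not change obstruction classes. For a connected component $X$ of $\cQ_e$, let $\Gamma_X\subset\Gamma$ be the group of classes of loops in $X$.

The description of components in the next proposition goes back to \cite[\S2.10]{BD}. We include the short proof.

\begin{proposition}\label{components}
\begin{enumerate}
\item The stack $\cQ_e$ is smooth. For a general point $(F,s)$ of any component, $s$ meets only orbits of codimension $\leq1$ in $V$, and it meets them transversally.
\item The irreducible components of $\cN$ correspond bijectively to certain connected components $X$ of the stacks $\cQ_e$, where $e$ runs through representatives of the nilpotent orbits. If $\fg_1=0$, all components of $\cQ_e$ occur. The component corresponding to $X$ contains the Higgs bundles defined by the points of $X$.
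\item The irreducible components of $\tilde\cN$ above it form the $\Gamma$-set $\Gamma/\Gamma_X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Deformations of $(F,s)$ are governed by the complex $\fg_0(F)\to V(F)$, $x\mapsto[x,s]$. Its cokernel is torsion, so $\bH^2$ vanishes, also after twisting by $\cO(-p)$ for $p\in C$. Thus $\cQ_e$ and the evaluation map $\cQ_e\times C\to[V/\bar L]$ are smooth. Now (1) follows from generic smoothness, applied to the preimages of the orbits.

Let $\cP_e$ be the stack of $\bar P$-bundles $E$ of degree $d$ with a section $\theta$ of $\fg_{\geq2}(E)\otimes\Omega$ which generically lies in $P\cdot e$. It is smooth for the same reason. Since $e$ determines $P$, and parabolic reductions extend uniquely from the generic point of $C$, the map $\cP_e\to\cN$ is a bijection onto the set of Higgs bundles whose field is generically conjugate to $e$, and it preserves automorphism groups. By Riemann--Roch,
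\begin{equation}\label{dim}
\dim_{(E,\theta)}\cP_e=(g-1)\dim G-\bigl(\deg\fg_1(E)+(g-1)\dim\fg_1\bigr)\leq(g-1)\dim G .
\end{equation}
The inequality holds because the bracket is half the degree of the determinant of the generically bijective map $\fg_{-1}(E)\to\fg_1(E)\otimes\Omega$. So the irreducible components of $\cN$ correspond to the $N$-dimensional connected components of the stacks $\cP_e$.

Passing to the Levi quotient and untwisting gives a map $\cP_e\to\cQ_e$ with a section. Conjugation by $h(t)$, combined with multiplication of $\theta$ by $t^{-2}$, contracts $\cP_e$ onto this section as $t\to0$. Hence the two stacks have the same connected components, and the $\Gamma$-torsor has the same monodromy on both. This proves (2). It also proves (3), because a covering of a smooth stack has the same connected and irreducible components.
\end{proof}

The proof of \eqref{dim} applies to any reductive group $G'$, connected or not. It shows that the stack of nilpotent $G'$-Higgs bundles has dimension at most $(g-1)\dim G'$.

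We call $X$ \emph{stable} if it corresponds to a component of $\cN$ containing a stable Higgs bundle.

\begin{lemma}\label{permutation}
As a $\Gamma$-module, $H^{2N}(M,\bZ)=\bigoplus_{X\text{ stable}}\bZ[\Gamma/\Gamma_X]$.
\end{lemma}
\begin{proof}
Stable Higgs bundles have finite automorphism groups. So the stable part of $M_0$ has pure dimension $N$, and its components are those of $\tilde\cN$ that contain stable points. The other points of $M_0$ come from stable nilpotent Higgs bundles for proper Levi subgroups $G'$. They form a set of dimension at most $(g-1)\dim G'+\dim Z(G')$, which is less than $N$ since $\dim G-\dim G'\geq2\dim Z(G')>0$. The top cohomology of the projective scheme $M_0$ is free on its $N$-dimensional components.
\end{proof}

\section{The basic ingredients of the proof: loops of sections}\label{loops}

Fix a connected component $X$ of $\cQ_e$ and a general point $(F,s)\in X$. Let $B\subset C$ be the finite set where $s\notin V^\circ$ and put $U:=C\setminus B$. Over $U$ the section $s$ reduces $F$ to $\bar R$, so it has a monodromy representation
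$$\rho\colon\pi_1(U)\to A .$$
We also choose a closed disc $D\subset C$ containing $B$ in its interior.

\subsection{Smooth families}
We first observe that loops may be constructed in the $C^\infty$ category, using the description of holomorphic bundles by $\bar\partial$-operators \cite{AB}. Let $I$ be an interval or a circle. A \emph{smooth family} over $I$ is a smooth $\bar L$-bundle $F'$ on $C\times I$ with a smooth section $s'$ of $V(F')$, subject to two conditions. On each slice $C\times\{t\}$ the section lies in $V^\circ$ outside a finite set. Near each point where it does not, there is a trivialization of $F'$ in which $s'$ is holomorphic along $C$.

\begin{lemma}\label{soft}
Suppose that one member of a smooth family is isomorphic to $(F,s)$ as a smooth pair. Then all members underlie points of $X$. If $I$ is a circle, the class of the family lies in $\Gamma_X$.
\end{lemma}
\begin{proof}
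Consider $\bar\partial$-operators on $F'$ along $C$ which annihilate $s'$. This is an affine condition. It can be satisfied locally: near degenerate points by assumption, and elsewhere because the map $\fg_0\to V$, $x\mapsto[x,s']$, is surjective. A partition of unity on $C\times I$ gives a global solution. On a curve every $\bar\partial$-operator is integrable, so by Kuranishi's theorem we obtain a continuous path or loop in $\cQ_e$. The solutions on a single slice form a convex set. Hence they all define points of one connected component, and this component is $X$.
\end{proof}

\subsection{Moving the degenerate points}
If $A$ is abelian, the restriction of $\rho$ to $C\setminus D$ is an element of $H^1(C\setminus D,A)=H^1(C,A)$.

\begin{lemma}\label{push}
Suppose that $A$ is abelian, and let $A_B\subset A$ be generated by the local monodromies at the points of $B$. Without leaving $X$, we can change $\rho|_{C\setminus D}$ by any element of $H^1(C,A_B)$.
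\end{lemma}
\begin{proof}
Let $b\in B$ have local monodromy $c$. Choose an isotopy of $C$, holomorphic near $B$, which moves $b$ along a loop $\gamma$ and fixes the other points of $B$. Transporting $(F,s)$ gives a smooth family. A curve in $C\setminus D$ acquires one meridian of $b$, with sign, for each intersection with $\gamma$. So $\rho|_{C\setminus D}$ changes by $\pm c\otimes\gamma$.
\end{proof}

The next lemma is the main tool. It does not require $A$ to be abelian.

\begin{lemma}\label{commutative}
Suppose that $\rho(\pi_1(C\setminus D))$ lies in the image of a commutative subgroup $S\subset R$. Then $\Gamma_d\subset\Gamma_X$. In particular this holds if the image of $\rho$ is cyclic.
\end{lemma}
\begin{proof}
The group $\pi_1(C\setminus D)$ is free, so the restriction of $\rho$ lifts to $S$. Since $S$ is commutative, the lift kills the boundary loop and defines $\sigma\colon\pi_1(C)\to S$. Let $F_\sigma$ be the corresponding flat $R$-bundle on $C$.

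The complement of a disc in $C$ is homotopy equivalent to a graph, so smooth $\bar R$-bundles on it are determined by their monodromy in $A$. Thus, outside a slightly smaller disc, $(F,s)$ is isomorphic to the pair induced by $F_\sigma$ and the constant section $e$. In other words, $(F,s)$ is obtained from this flat pair by inserting a pair $u$ on $D$, which near $\partial D$ is identified with the trivial bundle with section $e$. As $F_\sigma$ induces a $G$-bundle, the relative obstruction class of $u$ in $H^2(D,\partial D;Z)=Z$ equals $d$.

Let $\gamma$ be a loop in $C$. Choose a loop of orientation-preserving embeddings $\iota_t\colon D\to C$, holomorphic near $B$, such that $\iota_0$ is the inclusion and the centre of the disc describes $\gamma$. The discs sweep out a solid torus $T\subset C\times S^1$, whose core has class $(\gamma,1)\in\pi_1(C)\times\bZ$. Because $S$ is commutative,
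$$(\alpha,k)\longmapsto\sigma(\alpha)\,\sigma(\gamma)^{-k}$$
is a homomorphism, and it is trivial on the core. The associated flat $R$-bundle on $C\times S^1$ is therefore trivial on $T$, and we can insert $u$ in each slice of $T$ by means of $\iota_t$. The result is a smooth family through $(F,s)$. Its obstruction class is $d$ times the Poincar\'e dual of the core, so its class is $\pm d\otimes\gamma$. Lemma \ref{soft} completes the proof.
\end{proof}

\subsection{Gauge transformations}
The group $\Pi:=\pi_1(\bar R^\circ)$ is an $A$-module, hence a local system on $U$. It has an $A$-invariant map $\Pi\to\pi_1(\bar G)=Z$.

\begin{lemma}\label{gauge}
The image of $H_1(U,\Pi)\to H_1(C,Z)=\Gamma$ is contained in $\Gamma_X$.
\end{lemma}
\begin{proof}
The automorphisms of the $\bar R$-bundle on $U$ contain a bundle of groups with fibre $\bar R^\circ$. A compactly supported section of it has a primary obstruction class in $H^1_c(U,\Pi)=H_1(U,\Pi)$. Every class arises in this way: a cocycle prescribes a section on the $1$-skeleton of the surface, and the cocycle condition lets it extend over the $2$-cells. Such a section is an automorphism of the smooth pair $(F,s)$ which is the identity near $B$. Its mapping torus is a smooth family, whose class is, up to sign, the image of the given class in $\Gamma$.
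\end{proof}

\section{Stabilizers of components}\label{stabilizers}

The aim of this section is the following result. No stability assumption is needed for it.

\begin{proposition}\label{fixed}
If $(G,d)$ is not exceptional, then $\Gamma_d\subset\Gamma_X$ for every $e$ and every connected component $X$ of $\cQ_e$.
\end{proposition}

There is nothing to prove for $d=1$, so we assume $d\neq1$. This disposes of $G_2$, $F_4$ and $E_8$. The facts on centralizers used below can be found in \cite[\S13.1]{Carter} and \cite[\S\S6.1, 8.4]{CM}.

\subsection{Linear and symplectic groups}
For $\SL_n$ the group $A$ is trivial. For $\Sp_{2n}$ the group $R$ is a product of symplectic and orthogonal groups. The diagonal matrices with entries $\pm1$ in the orthogonal factors form a commutative subgroup mapping onto $A$. In both cases Lemma \ref{commutative} applies.

\subsection{Spin groups}\label{spin}
Let $G=\Spin_n$ with $n\geq7$. Let $j_1>\dots>j_k$ be the distinct odd sizes of Jordan blocks of $e$ on $\bC^n$. Their multiplicity spaces $W_1,\dots,W_k$ are orthogonal spaces, of dimensions $m_1,\dots,m_k$, and
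$$R/\langle v\rangle=\mathsf S\bigl(\Or(W_1)\times\dots\times\Or(W_k)\bigr)\times(\text{symplectic groups}).$$
Recording the factors on which the determinant is $-1$ identifies $\pi_0(R/\langle v\rangle)$ with the group of even subsets of $\{1,\dots,k\}$. The group $A$ is a quotient of this group.

Let $K_a\subset\bC^n$ be the eigenspace of $h$ with eigenvalue $a$. An element of $V$ gives maps $K_a\to K_{a+2}$. Composing them, we pull back the quadratic form of $K_0$ to $K_{1-j_i}$, a space of dimension $u_i:=m_1+\dots+m_i$. Let $\Delta_i$ be the discriminant of this form. It is a polynomial on $V$ which does not vanish on $V^\circ$.

\begin{lemma}\label{local}
Along each irreducible divisor in $V$, at most one $\Delta_i$ vanishes to odd order, and $\Delta_k$ does not. If $\Delta_i$ does, the local monodromy around the divisor is $\{i,i+1\}$.
\end{lemma}
\begin{proof}
On the open set where all maps $K_a\to K_{a+2}$ with $a<0$ even are injective, the images of the spaces $K_{1-j_i}$ define a smooth map to a variety of flags in $K_0$. There, the divisor of $\Delta_i$ is the pull-back of the reduced divisor of flags whose $i$-th member is degenerate. It is empty for $i=k$, since $u_k=\dim K_0$. These divisors have no common component, because a general proper subspace of a quadratic space of corank one is non-degenerate.

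The remaining divisors are given by $\det(K_a\to K_{a+2})=0$, where the two spaces have the same dimension. Along such a divisor $\Delta_i$ vanishes to order $2$ if $1-j_i\leq a$ and $u_i=\dim K_a$, and to order $0$ otherwise.

Finally, $\Delta_i$ transforms under $L$ by the character $(\det K_{1-j_i})^{-2}$, and on $R$ we have $\det K_{1-j_i}=\det W_1\cdots\det W_i$. So this product takes the value $-1$ on a meridian exactly when $\Delta_i$ has odd order along the divisor. This gives the last claim.
\end{proof}

Take a general $(F,s)\in X$. Join $i$ and $i+1$ if $\Delta_i(s)$ has a zero of odd order on $C$. This divides $\{1,\dots,k\}$ into intervals, which we call \emph{clusters}. The \emph{weight} of a cluster is the sum of its multiplicities $m_i$.

\begin{lemma}\label{clusters}
If at most two clusters have weight one, then $\Gamma_d\subset\Gamma_X$.
\end{lemma}
\begin{proof}
Number the clusters $1,\dots,r$ in any order in which those of weight one are first or last. Choose orthonormal bases of the $W_i$. In the cluster $\beta$ pick basis vectors $x_\beta$ and $y_\beta$, distinct if $1<\beta<r$. For $\beta<r$ let $t_\beta\in R$ be a lift of the element which changes the signs of $y_\beta$ and $x_{\beta+1}$.

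On $\bC^n$ the $t_\beta$ act by $-1$ on mutually orthogonal non-degenerate subspaces of even dimension, and by $1$ on their complements. They are therefore even Clifford elements supported on orthogonal subspaces, and they generate a commutative subgroup $S\subset R$.

By Lemma \ref{local} and transversality, $A_B$ contains the images of all even subsets of a single cluster. Hence $S$ and $A_B$ generate $A$. By Lemma \ref{push} we may assume that $\rho|_{C\setminus D}$ takes values in the image of $S$, and Lemma \ref{commutative} applies.
\end{proof}

\subsubsection*{The case $d\neq v$}
Here $n$ is even and $F$ does not lift to $\SO_n$. It lifts to the group of similitudes, with a quadratic form taking values in a line bundle $\ell$ of odd degree. Then $\Delta_i(s)$ is a section of $(\det K_{1-j_i}(F))^{-2}\otimes\ell^{u_i}$, so it has a zero of odd order whenever $u_i$ is odd. Since $u_k\equiv n$ is even, a cluster can end only at an index $i$ with $u_i$ even. All weights are therefore even, and Lemma \ref{clusters} applies.

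\subsubsection*{The case $d=v$}
If Lemma \ref{clusters} does not apply, three distinct odd sizes occur with multiplicity one. Then $n\geq1+3+5=9$. If $n$ is even, a fourth odd size has odd multiplicity, and $n\geq1+3+5+7=16$. So $(G,d)$ is exceptional.

\subsection{The groups $E_6$ and $E_7$}
Now $d$ generates $Z$, and we have to show that $\Gamma_X=\Gamma$. The group $A$ has order at most $2$, except for the three orbits below, where it is the symmetric group $S_3$.
$$\begin{array}{c|c|l}
G&\text{orbit}&R\\\hline
E_6&D_4(a_1)&R^\circ\text{ is a torus of rank }2\\
E_7&D_4(a_1)&R^\circ\text{ is semisimple of type }3A_1\\
E_7&E_7(a_5)&R\cong S_3\times Z
\end{array}$$
Proper subgroups of $S_3$ are cyclic. By Lemma \ref{commutative} we may thus assume that $e$ lies in one of these orbits and that $\rho$ is surjective.

In the first two cases the triple lies in a Levi subgroup $G'$ of type $D_4$, and $Z(G')^\circ$ is a maximal torus of $R^\circ$. We need two remarks on this situation.

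First, $Z(G')$ is connected. Indeed, its group of components is dual to the group of weights of $G$ in the rational span of the roots of $G'$, taken modulo these roots. Such a weight is a weight of $D_4$, so its square length is an integer. The weights of $E_6$ and $E_7$ outside the root lattice have square length in $\frac43+2\bZ$ and $\frac32+2\bZ$ respectively. So the weight lies in the root lattice of $G$, and hence in that of $G'$. It follows that $Z\subset R^\circ$, and so $\Pi\to Z$ is surjective.

Second, the orbit $D_4(a_1)$ is preserved by all automorphisms of $D_4$. Hence every element of $N_G(G')/G'$ has a representative in $R$. This group acts faithfully on $Z(G')$. It is $S_3$ for $E_6$ \cite{Howlett}, and it contains this $S_3$ for $E_7$.

\subsubsection*{Type $D_4(a_1)$ in $E_6$}
The lattice $\Pi$ has rank two, and $A=S_3$ acts on it by a reflection representation. Let $\Pi'$ be the kernel of $\Pi\to Z$, and let $\omega\in A$ have order three. Both $\Pi'$ and its subgroup $(1-\omega)\Pi$ have index three in $\Pi$, so they are equal. Thus $\Pi'/(1-\omega)\Pi'=\Pi'/3\Pi$ has order three. A reflection has determinant $-1$ on $\Pi/3\Pi$ and acts trivially on $\Pi/\Pi'$, so it acts by $-1$ on $\Pi'/3\Pi$. The coinvariants of $A$ on $\Pi'$ therefore vanish. Since $\rho$ is surjective, the exact sequence
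$$H_1(U,\Pi)\to H_1(U,Z)\to H_0(U,\Pi')=0$$
and Lemma \ref{gauge} show that $\Gamma_X=\Gamma$.

\subsubsection*{Type $D_4(a_1)$ in $E_7$}
Here $\Pi$ embeds in the fundamental group $(\bZ/2)^3$ of the adjoint group of $R^\circ$, on which $A$ acts by permuting the factors. By the second remark, some element of $R$ induces an automorphism of order three of the root system $3A_1$, so it permutes the factors cyclically. Choose $\lambda\in\Pi$ with non-trivial image in $Z=\bZ/2$. The sum of its three cyclic permutations has the same image, so it is non-zero and equals $(1,1,1)$. This element is invariant under $A$. Hence $\Pi$ contains a constant local system mapping onto $Z$, and Lemma \ref{gauge} gives $\Gamma_X=\Gamma$.

\subsubsection*{Type $E_7(a_5)$}
In Bourbaki's numbering, $h$ takes the value $2$ on $\alpha_4$ and $\alpha_7$ and vanishes on the other simple roots. Accordingly $V=V_1\oplus V_2$ is a sum of irreducible representations of dimensions $18$ and $3$, and we write $e=e_1+e_2$ and $s=s_1+s_2$. The space $V_1$ is the one attached to the orbit $D_4(a_1)$ in the Levi subgroup of type $E_6$. By the above, the stabilizer $H$ of $e_1$ in $\bar L$ has as identity component a torus of rank three, and $\pi_0(H)=S_3$ acts faithfully on it.

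The group $H$ has an open orbit on $V_2$ with stabilizer $\bar R\cong S_3$. This orbit is connected, so $\bar R\to\pi_0(H)$ is surjective, hence bijective. Therefore $H^\circ$ acts simply transitively on the open orbit. We may thus identify $H^\circ$ with the diagonal torus of $V_2=\bC^3$, and $\pi_0(H)$ permutes the three coordinates transitively. The three coordinate cocharacters $\epsilon_1,\epsilon_2,\epsilon_3$ are conjugate, and their sum is the minuscule coweight $\omega_7^\vee$. So each of them has the non-trivial class $d$ in $\pi_1(\bar G)=Z$.

The complement of $V^\circ$ has two irreducible components. One comes from the unique irreducible relative invariant of $V_1$; call its local monodromy $c\in R$. Along the other a coordinate of $V_2$ vanishes, and its local monodromy is the class $d$ of $\epsilon_i$. As $V$ is simply connected and $L$ is connected, $c$ and $d$ normally generate $R$. Hence they form a basis of $R^{\rm ab}=(\bZ/2)^2$. In $R^{\rm ab}$ the product of the local monodromies at all points of $B$ equals the degree $d$ of $F$. It follows that $B$ contains a point of the second kind.

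Over the open subset of $C$ where $s_1$ is generic, $F$ is reduced to $H$, and the three coordinates define an \'etale covering $U'$ of degree three. It is connected because $\rho$ is surjective. For $y\in U'$, the Hecke modification of $F$ by the corresponding $\epsilon_i$ preserves $s_1$ and adds a zero to the corresponding coordinate of $s_2$. We have just seen that some coordinate vanishes at a point $y_0\in U'$. Removing this zero and inserting one at $y$ gives a family in $X$ parametrized by $U'$. A loop $\gamma'$ in $U'$ has class $d\otimes\gamma$, where $\gamma$ is its image in $C$. The covering has odd degree, so $H_1(U',\bZ/2)\to H_1(C,\bZ/2)$ is surjective. Thus $\Gamma_X=\Gamma$.

This completes the proof of Proposition \ref{fixed}.\hfill$\square$

\section{Application to the middle-dimensional cohomology}\label{application}

To see that Proposition \ref{fixed} is optimal, we need stable components with small stabilizers. Two examples suffice. In both of them $\fg_1=0$, so Proposition \ref{components} (2) applies to every component of $\cQ_e$.

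\begin{example}[Regular nilpotent elements]\label{regular}
Let $e$ be regular. Then $\bar L$ is a maximal torus of $\bar G$, and a point of $\cQ_e$ is a tuple of effective divisors $(D_i)$ indexed by the simple roots. Its degree is the class of $\sum\deg(D_i)\,\omega_i^\vee$.

If $d=1$, take all $D_i=0$. This defines a component $X$ which is a point without automorphisms, so $\Gamma_X=0$. If $d\neq1$, let $\omega_i^\vee$ be the minuscule coweight of class $d$. Take $\deg D_i=1$ and all other divisors zero. Then $X\cong C$, and the universal bundle on $C\times X$ has obstruction class $d$ times the diagonal. So $\Gamma_X=\Gamma_d$ in both cases.

These Higgs bundles are stable. A regular nilpotent element lies in a unique Borel subalgebra, so every invariant parabolic reduction contains the given Borel reduction. The line bundle attached to the simple root $\alpha_l$ has degree $\deg D_l-(2g-2)<0$. Hence all positive roots give line bundles of negative degree.
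\end{example}

\begin{example}[Three odd Jordan blocks]\label{quaternion}
Let $(\Spin_n,v)$ be exceptional. Take $e$ of Jordan type $(n-4,3,1)$ if $n$ is odd, and $(n-9,5,3,1)$ if $n$ is even. Then $R$ is finite and $\bar R=(\bZ/2)^2$. Let $a\in R$ lift the sign change on the two smallest Jordan blocks, and let $b\in R$ lift the sign change on the second and third smallest. Their images form a basis of $\bar R$. Their supports overlap in a space of odd dimension, so $[a,b]=v$.

The condition $B=\emptyset$ is open and closed in $\cQ_e$, because it means that the equation of the hypersurface $V\setminus V^\circ$ pulls back to a section of a line bundle of degree zero. Pairs with $B=\emptyset$ are $\bar R$-torsors on $C$. They are classified by $(\rho_1,\rho_2)\in H^1(C,\bZ/2)^2$, and each is a connected component. The degree of such a torsor is the product of the commutators of lifts of standard generators of $\pi_1(C)$. This is $v^{\rho_1\cdot\rho_2}$, so we require $\rho_1\cdot\rho_2=1$.

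The loops in such a component $X$ are the automorphisms $\bar r\in\bar R$. The class of $\bar r$ is the homomorphism $\gamma\mapsto[r,\tilde\rho(\gamma)]$, where $r$ and $\tilde\rho(\gamma)$ are lifts to $R$. Identifying $\Gamma_v$ with $H^1(C,\bZ/2)$, we find
$$\Gamma_X=\{0,\rho_1,\rho_2,\rho_1+\rho_2\}.$$

These components are stable. The associated orthogonal Higgs bundle is the orthogonal sum, over the parts $j$, of the Higgs bundles $\ell_j\otimes\Sym^{j-1}(\Omega^{1/2}\oplus\Omega^{-1/2})$ with their regular nilpotent fields, where $\ell_j^2\cong\cO$. The summands are stable, of degree zero and of distinct ranks. So a non-zero invariant subbundle of degree $\geq0$ is a sum of some of them, and it cannot be isotropic.
\end{example}

\begin{theorem}\label{main}
Let $G$ be a simple, simply connected complex group, let $d\in Z$, and let $\kappa$ be a character of $\Gamma=H^1(C,Z)$. Denote by $m(\kappa)$ its multiplicity in $H^{2N}(M^d_G,\bC)$.
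\begin{enumerate}
\item If $\kappa$ is trivial on $\Gamma_d$, then $m(\kappa)>0$.
\item If $\kappa$ is non-trivial on $\Gamma_d$ and $(G,d)$ is not exceptional, then $m(\kappa)=0$.
\item If $\kappa$ is non-trivial on $\Gamma_d$ and $(G,d)=(\Spin_n,v)$ is exceptional, then
$$m(\kappa)\geq2^{2g-1}(2^{2g-2}-1)>0 .$$
Equality holds for $n=9$ and $n=16$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{permutation}, $m(\kappa)$ is the number of stable $X$ such that $\kappa$ is trivial on $\Gamma_X$. So (1) follows from Example \ref{regular}, and (2) follows from Proposition \ref{fixed}.

In (3), the restriction of $\kappa$ to $\Gamma_v=H^1(C,\bZ/2)$ is the pairing with a class $\eta\neq0$. A component of Example \ref{quaternion} contributes exactly if $\rho_1,\rho_2\in\eta^\perp$. The space $\eta^\perp$ has $2^{2g-1}$ elements, and the radical of the intersection form on it is $\{0,\eta\}$. There are thus $2^{2g-1}-2$ choices for $\rho_1$, and then $2^{2g-2}$ choices for $\rho_2$ with $\rho_1\cdot\rho_2=1$. This proves the inequality.

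Let $n=9$ or $n=16$, and suppose that $X$ contributes to $m(\kappa)$. By Lemma \ref{clusters} it has at least three clusters of weight one. As at the end of \S\ref{spin}, the Jordan type must then be $(5,3,1)$ or $(7,5,3,1)$, and no two indices can be joined. For these types the spaces $K_a$ with $a\leq0$ even have distinct dimensions. So the complement of $V^\circ$ is the union of the divisors of the $\Delta_i$, and these are reduced by the proof of Lemma \ref{local}. By transversality, a point of $B$ would be a simple zero of some $\Delta_i(s)$ and would join two indices. Hence $B=\emptyset$, and $X$ is one of the components already counted.
\end{proof}

\begin{corollary}
The kernel of the action of $\Gamma$ on $H^{2N}(M,\bZ)$ is $\Gamma_d$ if $(G,d)$ is not exceptional, and it is trivial otherwise. In particular $\Gamma$ acts trivially if and only if $d$ generates $Z$ and $G$ is not $\Spin_{2r+1}$ with $r\geq4$.
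\end{corollary}
\begin{proof}
The module is torsion-free, so the kernel is the intersection of the kernels of the characters that occur. For even $n$ the element $v$ does not generate the centre of $\Spin_n$.
\end{proof}

\begin{remark}
The theorem determines the answer for all semisimple groups. For a product of simply connected groups, the middle cohomology is the tensor product of the middle cohomologies of the factors. For a quotient by a central subgroup $Z'$, one takes invariants under $H^1(C,Z')$.
\end{remark}

The restriction to the middle degree cannot be relaxed.

\begin{theorem}\label{below}
If $d\neq1$, every character of $\Gamma$ occurs in $H^{2N-1}(M,\bC)$.
\end{theorem}
\begin{proof}
Let $X\cong C$ be the component of Example \ref{regular}, and let $\tilde C\to C$ be the restriction of the $\Gamma$-torsor to it. Every character occurs in $H^1(\tilde C,\bC)$, because a rank one local system on $C$ has Euler characteristic $2-2g<0$.

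Choose a smooth $\Gamma$-stable open subset $Y\subset M_0$ which is dense in the union of the components above $X$. After shrinking $Y$, the projection $\cP_e\to\cQ_e$ gives an equivariant dominant map $Y\to\tilde C$. It embeds $H^1(\tilde C)$ in $H^1(Y)$. By duality, every character occurs in the part of weight $2N-1$ of $H^{2N-1}_c(Y)$. The kernel of $H^{2N-1}_c(Y)\to H^{2N-1}(M_0)$ is a quotient of $H^{2N-2}(M_0\setminus Y)$. Its weights are at most $2N-2$, since $M_0\setminus Y$ is projective. So this part survives in $H^{2N-1}(M_0)=H^{2N-1}(M)$.
\end{proof}

\section{Appendix: Intersection cohomology}

The space $M$ is usually singular. The following comparison shows that Theorem \ref{main} does not depend on which of the two usual cohomology theories one prefers.

\begin{proposition}\label{ih}
The natural map $H^{2N}(M,\bQ)\to IH^{2N}(M,\bQ)$ is an isomorphism.
\end{proposition}
\begin{proof}
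Let $x\in M$ be represented by a polystable object with automorphism group $H$, and put $T_x:=\bH^1(C,\fg(E)\to\fg(E)\otimes\Omega)$. By \cite[\S10]{Simpson}, the germ of $M$ at $x$ is isomorphic to the germ at the origin of the symplectic reduction of $T_x$ by $H$. In particular it is the product of the vector space $T_x^H$ with another germ.

The Higgs bundle reduces to the image $G'\subset\bar G$ of the centralizer of $H$, a reductive group. If $a$ is the dimension of its automorphism group as a $G'$-Higgs bundle, then Riemann--Roch and Serre duality give $\dim T_x^H=2(g-1)\dim G'+2a$. By the remark after Proposition \ref{components}, the points of $M_0$ with given $H$ and $a$ form a set of dimension at most
$$(g-1)\dim G'+a=\tfrac12\dim T_x^H .$$
There are only countably many choices of $H$ up to conjugacy.

Normalize the intersection complex so that it starts in degree $0$, and let $\cC$ be the cone of $\bQ_M\to\IC_M$. The support of $\cH^i(\cC)$ has dimension less than $2N-i$. If it contains $x$, the local product structure shows that $\dim T_x^H<2N-i$. Its intersection with $M_0$ therefore has real dimension less than $2N-i$. It follows that $H^{2N}(M_0,\cC)=0$.

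The $\bG_m$-action identifies $IH^*(M)$ with $H^*(M_0,\IC_M)$, so the map in the proposition is surjective. Its kernel is a quotient of $H^{2N-1}(M_0,\cC)$. The stalks of $\cH^i(\cC)$ have weights at most $i$ and $M_0$ is projective, so this group has weights at most $2N-1$. Since $H^{2N}(M_0)$ is pure of weight $2N$, the kernel is zero.
\end{proof}

\end{document}
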